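\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bV}{\mathbb V}
\newcommand{\bB}{\mathbb B}
\newcommand{\bH}{\mathbb H}
\newcommand{\bX}{\mathbb X}
\newcommand{\bP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\bmm}{\mathbf m}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
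\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title[Onset of magnetoconvection]{On the onset of magnetoconvection in a closed container: the wall mode law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 76E25; Secondary: 35Q35, 35P15, 35B25, 76E06}
\keywords{Magnetic B\'enard problem, wall modes, boundary layers, exchange of stabilities, Lipschitz cylinder}

\begin{abstract}
We consider a conducting fluid heated from below in an upright cylinder with an insulating no-slip side wall, under a vertical magnetic field of Hartmann number $M$. Formal expansions for circular cylinders and for a straight wall predict that convection starts at the wall, at a Rayleigh number of order $M^{3/2}$ rather than at Chandrasekhar's value $\pi^2M^2$. We prove this law for every bounded Lipschitz cross-section, with rigid or stress-free plates, and identify the exact constant by a nonlocal eigenvalue problem on the side wall. The result holds for the full resistive equations: for any fixed Prandtl numbers, the onset is stationary when $M$ is large. We recover Busse's constant for wide discs with stress-free plates, and show that rigid plates raise it while right-angled corners lower it.
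\end{abstract}

\maketitle

\section{Introduction}

We determine the linear stability threshold of the magnetic B\'enard problem in a closed container, in the limit of a strong vertical field. Let $D\subset\R^2$ be a bounded Lipschitz domain with boundary $\Gamma$, and let $I:=(0,1)$. The fluid fills $\Omega:=D\times I$. The side wall $\Sigma:=\Gamma\times I$ meets the plates $G:=D\times\{0,1\}$ at right angles. We write $(x,z)$ for points, $\be$ for the vertical unit vector and $u=(u_h,w)$ for the velocity.

In the basic state the fluid is at rest, the temperature decreases linearly with height, and the magnetic field is a constant multiple of $\be$. With the height as unit of length and the thermal diffusion time as unit of time, the linearized equations for the velocity and the temperature perturbation $\theta$ are
\begin{equation}\label{fluid}
\left.\begin{aligned}
\Pra^{-1}\p_tu-\Delta u+\nabla p&=M^2\,j\times\be+R\,\theta\be,\qquad \Div u=0,\\
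\p_t\theta-\Delta\theta&=w
\end{aligned}\right\}\quad\text{in }\Omega .
\end{equation}
Here $\Pra,R,M>0$ are the Prandtl, Rayleigh and Hartmann numbers. The current is $j=\curl b$, where the suitably scaled induced field $b$ is solenoidal in $\R^3$, has no jump across $\p\Omega$ and decays at infinity. The exterior is an electrical insulator, so that
\begin{equation}\label{induction}
\eps\,\p_tb+\curl j=\curl(u\times\be)\quad\text{in }\Omega,\qquad j=0\quad\text{in }\R^3\setminus\overline\Omega .
\end{equation}
The number $\eps\ge0$ is the ratio of thermal to magnetic diffusivity. The case $\eps=0$ is the quasi-static model used for liquid metals.

The side wall is rigid and thermally insulating, and the plates are isothermal:
\begin{equation}\label{wall}
u=0,\quad\p_\bn\theta=0\quad\text{on }\Sigma,\qquad\theta=0\quad\text{on }G .
\end{equation}
The plates are either stress-free or rigid. We distinguish the two cases by $\iota\in\{0,1\}$:
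\begin{equation}\label{plates}
w=0,\ \p_zu_h=0\ \text{ on }G\quad(\iota=0),\qquad\quad u=0\ \text{ on }G\quad(\iota=1).
\end{equation}
The \emph{critical Rayleigh number} $R_c(M)$ is the infimum of those $R>0$ for which \eqref{fluid}--\eqref{plates} has a nontrivial solution proportional to $e^{\sigma t}$ with $\re\sigma\ge0$.

\subsection{Literature}
For an infinite layer, Chandrasekhar \cite{Cha} found that stationary convection starts at $R\sim\pi^2M^2$ as $M\to\infty$, for either kind of plate. He also showed, for stress-free plates, that an oscillatory instability comes first if $\eps>1$ and $M$ is large. Rigorous results on magnetic inhibition in layers were obtained by Galdi \cite{Gal} and Jiang--Jiang \cite{JJ}. Sengul--Wang \cite{SW} analyzed the transition in a box whose boundary conditions allow separation of variables.

Physical side walls change the picture. Houchens--Witkowski--Walker \cite{HWW} combined matched asymptotics with numerical computation for two circular cylinders. They found modes attached to the wall, with a threshold proportional to $M^{3/2}$. For a single straight wall between stress-free plates, Busse \cite{Bus} derived the formal law
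\begin{equation}\label{busse}
R_c\sim3\pi^2\sqrt{3\pi/2}\;M^{3/2}\approx64.27\,M^{3/2}.
\end{equation}
Wall modes were later seen in the simulations of Liu--Krasnov--Schumacher \cite{LKS} and in the experiments of Z\"urner et al.\ \cite{Zur}. For further numerical studies see \cite{BBKS,MTSL,MTSL2}. The onset is also the subject of the recent paper \cite{On}, which we know only by its title.

Two questions were raised in this literature. McCormack--Teimurazov--Shishkina--Linkmann \cite[Section 4]{MTSL} left open whether wall modes persist in general geometries. Xu--Horn--Aurnou \cite{XHA} quote from \cite{HWW} the prefactors $8.302$ and $67.748$ for diameter-to-height ratios $1$ and $2$, and report that their data cannot decide between the first of these and \eqref{busse}. To our knowledge, even the exponent $3/2$ has not been proved for any container.

\subsection{Main features}
We prove that $R_c(M)/M^{3/2}$ converges for every Lipschitz cross-section, and we give a variational formula for the limit (Theorem \ref{main}). This answers the first question for all upright cylinders, including boxes and annuli. For any disc with rigid plates the limit exceeds $54$ (Theorem \ref{explicit}). Hence the prefactor $8.302$ is excluded when $R$ and $M$ are based on the height.

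The flow is carried by a layer of thickness $M^{-1/2}$ along $\Sigma$, of the type found by Shercliff \cite{She}. Its dissipation is described by two model problems in a half-strip, which we solve by reflection. Stress-free plates are removed by odd and even reflection, that is, by sine and cosine series. Rigid plates carry Hartmann layers of thickness $M^{-1}$, which dissipate as much energy as the side layer. It is classical that such layers act through an effective boundary condition \cite{PSM}, and that the side layer is governed by forward and backward heat operators \cite{She}. We use these facts in variational form: the Hartmann dissipation is exactly the energy of the continuation of the electric potential across the plates by the heat flow. This gives the limit functional in closed form.

The passage to the limit follows the scheme of $\Gamma$-convergence \cite{Dal}. It uses only energy bounds, so no expansion is needed at the edges $\p\Sigma$ or at corners of $D$.

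For $\eps>0$ the problem is not self-adjoint, and oscillatory modes have to be excluded. We show that the current of a non-decaying mode tends weakly to zero on its natural scale. Its magnetic energy is then too small to sustain an oscillation, whatever the fixed value of $\eps$. We obtain no rate of convergence, and we do not address the second term of Busse's expansion.

\subsection{Outline}
Section \ref{prelim} contains the weak formulation and the main results. The half-strip problems are solved in Section \ref{model}. In Section \ref{general} we prove convergence of the stationary problem. Section \ref{exchange} treats time-dependent modes and completes the proof of the main theorem. The constant is evaluated in Section \ref{constant}. Appendix \ref{collar} records the facts about Lipschitz boundaries that we use.

\section{Preliminaries}\label{prelim}

\subsection{Function spaces}
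Throughout, $\delta:=M^{-1/2}$ is small, and constants $c,C>0$ do not depend on it. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$; for magnetic fields they are taken over $\R^3$. Functions are real, except when complex eigenvalues are discussed. For $a\in\R^2$ let $a^\perp:=(-a_2,a_1)$, and let $\nabla^\perp f:=(\nabla_hf)^\perp$. On $\Gamma$ we use the arclength $s$, the unit tangent $\bt$ and the inner normal $\bn=\bt^\perp$. Set
\begin{align*}
\bV&:=\{u\in H^1(\Omega)^3:\Div u=0,\ u|_\Sigma=0,\ w|_G=0,\ \iota u_h|_G=0\},\\
\bB&:=\{b\in H^1(\R^3)^3:\Div b=0,\ \curl b=0\text{ outside }\Omega\},\\
\bH&:=\{\theta\in H^1(\Omega):\theta|_G=0\},
\end{align*}
where $\bH$ carries the norm $\|\nabla\theta\|$. Let $L^2_{\rm sol}$ be the orthogonal complement of $\nabla H^1(\Omega)$ in $L^2(\Omega)^3$, and let $\bP$ be the orthogonal projection onto it.

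\begin{lemma}\label{biot}
The map $\curl:\bB\to L^2_{\rm sol}$ is an isomorphism, and its inverse is compact as a map into $L^2(\R^3)^3$.
\end{lemma}
\begin{proof}
A field $j$ lies in $L^2_{\rm sol}$ exactly when its extension by zero is solenoidal in $\R^3$. The inverse is given by $\hat b(y)=iy\times\hat\jmath(y)/|y|^2$. It is bounded because $|\hat\jmath|\le C\|j\|$ and $|y|^{-2}$ is locally integrable. If $j\rightharpoonup0$, then $\hat\jmath\to0$ pointwise. Dominated convergence on $\{|y|<L\}$ gives $\limsup\|b\|\le C/L$ for every $L$.
\end{proof}

The Fourier transform is always the unitary one. For a function $g$ on $\R$ put $[g]_r^2:=\int|\zeta|^{2r}|\hat g|^2\,d\zeta$. For $Y=\sum_{n\ge1}Y_n\sqrt2\sin n\pi z$ and $\Phi=\Phi_0+\sum_{n\ge1}\Phi_n\sqrt2\cos n\pi z$ in $L^2(I)$ define
\begin{gather*}
A(Y):=\sum_{n\ge1}(n\pi)^{3/2}Y_n^2,\qquad B_0(\Phi):=\sum_{n\ge1}(n\pi)^{3/2}\Phi_n^2,\\
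B_1(\Phi):=\sup_{0\ne g\in C_c^\infty(I)}\ \frac{\big(\int_I\Phi g'\,dz\big)^2}{[g]_{1/4}^2}.
\end{gather*}
We shall see that for smooth $\Phi$ the number $B_1(\Phi)$ is the infimum of $[\,\cdot\,]_{3/4}^2$ over the extensions of $\Phi$ to $\R$.

\begin{lemma}\label{equiv}
We have $B_0\le B_1\le CB_0$.
\end{lemma}
\begin{proof}
Let $g_n$ be the sine coefficients of $g$. Then $\int\Phi g'=\sum n\pi\Phi_ng_n$. Hence $B_0$ is given by the same supremum as $B_1$, with the denominator $|g|^2:=\sum(n\pi)^{1/2}g_n^2$. Now $|g|$ is the norm of $[L^2(I),H_0^1(I)]_{1/4}$, and extension by zero is isometric from $L^2(I)$ to $L^2(\R)$ and from $H_0^1(I)$ to $\dot H^1(\R)$. Interpolation gives $[g]_{1/4}\le|g|$. Conversely, the interpolation space equals $H^{1/4}(I)$ \cite[Chapter 1, Section 11]{LM}, and $\dot H^{1/4}(\R)\subset L^4(\R)$. Thus $|g|\le C[g]_{1/4}$.
\end{proof}

The limiting flow is a current on $\Sigma$ with stream function $\Psi$ and vertical flux $\p_s\Psi$. Its dissipation and energy space are
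\begin{equation}\label{W}
\cW(\Psi):=\sqrt2\int_\Gamma\big(A(\p_s\Psi)+B_\iota(\p_z\Psi)\big)\,ds,\qquad\bX:=\{\Psi\in H_0^1(\Sigma):\cW(\Psi)<\infty\}.
\end{equation}
Let $(c_k)$ be an orthonormal basis of $L^2(\Gamma)$ with $-\p_s^2c_k=\nu_k^2c_k$. By Lemma \ref{equiv}, $\cW(\Psi)$ is comparable to $\sum(n\pi)^{3/2}(\nu_k^2+n^2\pi^2)\Psi_{kn}^2$, where $\Psi_{kn}$ are the coefficients in the basis $c_k(s)\sqrt2\sin n\pi z$. So $\bX$ is a Hilbert space in which the finite sums are dense.

\subsection{Reformulation as an eigenvalue problem}
We call $\sigma\in\mathbb C$ an \emph{eigenvalue} if there is a nonzero $(u,b,\theta)\in\bV\times\bB\times\bH$ such that, with $j=\curl b$,
\begin{align}
\sigma\Pra^{-1}(u,v)+(\nabla u,\nabla v)+M^2(j,v\times\be)&=R(\theta,v_3)&&\text{for all }v\in\bV,\label{ea}\\
\eps\sigma(b,\beta)+(j,\curl\beta)&=(u\times\be,\curl\beta)&&\text{for all }\beta\in\bB,\label{eb}\\
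\sigma(\theta,\vartheta)+(\nabla\theta,\nabla\vartheta)&=(w,\vartheta)&&\text{for all }\vartheta\in\bH.\label{ec}
\end{align}
This is the weak form of \eqref{fluid}--\eqref{plates}. Let $R_1(M)\le R_2(M)\le\dots$ be the values of $R$ for which $\sigma=0$ is an eigenvalue, repeated according to multiplicity.

The limit problem is given by the quadratic form
\[
K(\theta):=\sup_{\Psi\in\bX}\Big(2\int_\Sigma\theta\,\p_s\Psi-\cW(\Psi)\Big),\qquad\theta\in\bH .
\]
Since $0\le K(\theta)\le C\|\theta\|^2_{L^2(\Sigma)}$, it is represented by a compact nonnegative operator $T$ on $\bH$. This operator has infinite rank, because $K(\theta)=0$ only if $\p_s\theta=0$ on $\Sigma$. Let $\Lambda_1\le\Lambda_2\le\dots$ be the reciprocals of its positive eigenvalues. In particular,
\begin{equation}\label{Lambda}
\Lambda^{(\iota)}(D):=\Lambda_1=\min_{\Psi\in\bX,\ \theta\in\bH}\ \frac{\cW(\Psi)\,\|\nabla\theta\|^2}{\big(\int_\Sigma\theta\,\p_s\Psi\big)^2}\in(0,\infty).
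\end{equation}

\begin{theorem}\label{main}
Let $D\subset\R^2$ be a bounded Lipschitz domain, $\iota\in\{0,1\}$, $\Pra>0$ and $\eps\ge0$. Then
\[
\lim_{M\to\infty}M^{-3/2}R_c(M)=\Lambda^{(\iota)}(D).
\]
More precisely, the following statements hold.
\begin{enumerate}
\item $M^{-3/2}R_k(M)\to\Lambda_k$ for every $k$.
\item There is $M_0=M_0(D,\Pra,\eps)$ such that $R_c(M)=R_1(M)$ for $M\ge M_0$. For such $M$, all eigenvalues have negative real part if $R<R_1$; zero is the only eigenvalue with $\re\sigma\ge0$ if $R=R_1$; and there is a positive eigenvalue if $R>R_1$.
\item Let $(u,b,\theta)$ be real eigenfunctions for $\sigma=0$ and $R=R_1(M)$, with $\|\nabla\theta\|=1$. Every sequence $M\to\infty$ has a subsequence along which $\theta$ converges in $\bH$ to a function harmonic in $\Omega$, and $w$ converges in the dual space $\bH'$ to a nonzero measure $\p_s\Psi_*\,ds\,dz$ on $\Sigma$, with $\Psi_*\in\bX$.
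\end{enumerate}
\end{theorem}

To describe the constant, define for $\mu>0$
\begin{equation}\label{lambda}
\lambda_\mu(D):=\sqrt2\,\pi^{3/2}\min_{a\in H^1(\Gamma),\ h\in H^1(D)}\frac{\int_\Gamma(|\p_sa|^2+\mu\pi^2a^2)\,ds\ \int_D(|\nabla h|^2+\pi^2h^2)\,dx}{\big(\int_\Gamma h\,\p_sa\,ds\big)^2}.
\end{equation}

\begin{theorem}\label{explicit}
For every bounded Lipschitz domain $D$,
\[
\Lambda^{(0)}(D)=\lambda_1(D)<\lambda_{6/5}(D)\le\Lambda^{(1)}(D).
\]
Moreover:
\begin{enumerate}
\item For the disc $D_\rho$ of radius $\rho$, with the modified Bessel functions $I_m$,
\begin{equation}\label{disc}
\lambda_\mu(D_\rho)=\sqrt2\,\pi^{5/2}\min_{m\ge1}\Big(1+\frac{\mu\pi^2\rho^2}{m^2}\Big)\frac{I_m'(\pi\rho)}{I_m(\pi\rho)} .
\end{equation}
We have $\Lambda^{(1)}(D_\rho)>54$ for all $\rho$. As $\rho\to\infty$, $\Lambda^{(0)}(D_\rho)$ tends to $3\pi^2\sqrt{3\pi/2}$, whereas $\liminf\Lambda^{(1)}(D_\rho)>68.3$.
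\item For rectangles whose shorter side tends to infinity, $\limsup\Lambda^{(0)}(D)<62.4$.
\end{enumerate}
\end{theorem}

Thus the plates affect the wall mode law at leading order, unlike the bulk law $\pi^2M^2$. Also, \eqref{busse} is not the threshold of a wide rectangular box with stress-free plates.

\subsection{The stationary problem}\label{stationary}
For $\sigma=0$, equation \eqref{eb} says that $j=\bP(u\times\be)$. The total dissipation is then
\begin{equation}\label{diss}
\cD(u):=\|\nabla u\|^2+M^2\|\bP(u\times\be)\|^2=\|\nabla u\|^2+M^2\min_{\phi\in H^1(\Omega)}\big(\|u_h-\nabla^\perp\phi\|^2+\|\p_z\phi\|^2\big).
\end{equation}
Let $T_\delta$ be the compact nonnegative operator on $\bH$ with quadratic form
\[
K_\delta(\theta):=\sup_{u\in\bV}\big(2(\theta,w)-\delta^3\cD(u)\big).
\]
The maximizer solves \eqref{ea} with $\sigma=0$ and $R=\delta^{-3}$, and it satisfies $(\nabla T_\delta\theta,\nabla\vartheta)=(w,\vartheta)$. So for $\sigma=0$ the system \eqref{ea}--\eqref{ec} is equivalent to $\theta=\delta^3R\,T_\delta\theta$. The numbers $\delta^3R_k$ are therefore the reciprocals of the positive eigenvalues of $T_\delta$, and
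\begin{equation}\label{R1}
R_1=\min_{u\in\bV,\ \theta\in\bH}\frac{\cD(u)\,\|\nabla\theta\|^2}{|(w,\theta)|^2}.
\end{equation}
The following result is proved in Section \ref{general}.

\begin{theorem}\label{norm}
$T_\delta\to T$ in the operator norm of $\bH$ as $\delta\to0$.
\end{theorem}

\begin{remark}
For $\eps=0$ the threshold also governs nonlinear stability, by the usual energy method. The transport terms do not contribute to the energy inequality, and \eqref{R1} gives
\[
\tfrac12\tfrac{d}{dt}\big(\Pra^{-1}\|u\|^2+R\|\theta\|^2\big)+\big(1-\sqrt{R/R_1}\big)\big(\cD(u)+R\|\nabla\theta\|^2\big)\le0 .
\]
Hence for $R<R_1$ all solutions that satisfy the energy inequality decay exponentially.
\end{remark}

\section{Model problems}\label{model}

Let $\xi>0$ be the distance to the wall in units of $\delta$. We denote by $\cP$ the class of functions $f(\xi,z)$ which lie in $H^1((0,L)\times I)$ for all $L$ and satisfy
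\[
E_0(f):=\int_0^\infty\!\!\int_I(f_{\xi\xi}^2+f_z^2)\,dz\,d\xi<\infty,\qquad f_\xi(0,\cdot)=0 .
\]
The Hartmann layers will add two boundary terms, which may be infinite:
\[
E_1(f):=E_0(f)+\int_0^\infty\big(|\p_\xi f(\xi,0)|^2+|\p_\xi f(\xi,1)|^2\big)\,d\xi .
\]
Let $\cP_c$ consist of the smooth functions on $[0,\infty)\times[0,1]$ which are independent of $\xi$ for small $\xi$ and vanish for large $\xi$.

\begin{theorem}\label{strip}
\begin{enumerate}
\item If $f\in\cP$, then $E_\iota(f)\ge\sqrt2\,B_\iota(f(0,\cdot))$. If in addition $f=0$ for $z\in\{0,1\}$, then $E_0(f)\ge\sqrt2\,A(f(0,\cdot))$.
\item Let $Y$ be a finite sine sum and $\gamma>0$. There are $p,q\in\cP_c$ with $p=0$ for $z\in\{0,1\}$, $p(0,\cdot)=Y$, $q(0,\cdot)=Y'$, and
\[
E_0(p)\le\sqrt2\,A(Y)+\gamma,\qquad E_\iota(q)\le\sqrt2\,B_\iota(Y')+\gamma .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{The half-line.} For $\lambda>0$ we have
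\begin{equation}\label{int}
\frac1{2\pi}\int_\R\frac{dy}{y^4+\lambda^2}=\frac1{2\sqrt2\,\lambda^{3/2}} .
\end{equation}
If $h\in H^2(0,\infty)$ and $h'(0)=0$, then the even reflection of $h$ lies in $H^2(\R)$. Fourier inversion, the Cauchy--Schwarz inequality and \eqref{int} give
\begin{equation}\label{line}
\int_0^\infty(|h''|^2+\lambda^2h^2)\,d\xi\ge\sqrt2\,\lambda^{3/2}h(0)^2,
\end{equation}
with equality for $\hat h=(y^4+\lambda^2)^{-1}$. By density, for each $\gamma'>0$ there is $h_*\in C_c^\infty([0,\infty))$, equal to $1$ near $0$, with $\int_0^\infty(|h_*''|^2+h_*^2)\le\sqrt2+\gamma'$.

\textbf{The half-strip without Hartmann layers.} The inequalities for $E_0$ in (1) follow from \eqref{line}, applied with $\lambda=n\pi$ to the $n$-th cosine or sine coefficient of $f$, $n\ge1$. For (2) take
\[
p=\sum_nY_n\,h_*(\sqrt{n\pi}\,\xi)\sqrt2\sin n\pi z,
\]
so that $E_0(p)\le(\sqrt2+\gamma')A(Y)$. If $\iota=0$, define $q$ in the same way from the cosine series of $Y'$.

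\textbf{The lower bound with Hartmann layers.} Suppose $E_1(f)<\infty$. Reflect $f$ evenly in $\xi$, and continue it across the plates by
\[
f(\cdot,z):=e^{-z\p_\xi^2}f(\cdot,0)\quad(z<0),\qquad f(\cdot,z):=e^{(z-1)\p_\xi^2}f(\cdot,1)\quad(z>1).
\]
The energy identity of the heat equation gives $\iint_{z<0}(f_{\xi\xi}^2+f_z^2)=\|\p_\xi f(\cdot,0)\|_{L^2(\R)}^2$, and likewise for $z>1$. The continuation has no jumps. Hence $f_z,f_{\xi\xi}\in L^2(\R^2)$ and
\[
2E_1(f)=\iint_{\R^2}(f_{\xi\xi}^2+f_z^2)=\iint_{\R^2}\frac{y^4+\zeta^2}{\zeta^2}\,|\widehat{f_z}(y,\zeta)|^2\,dy\,d\zeta,
\]
where we used $\p_\xi^2f_z=\p_zf_{\xi\xi}$. For $g\in C_c^\infty(I)$, the function $h(\xi):=\int fg'\,dz=-\int f_zg\,dz$ lies in $H^2(\R)$, and $h(0)=-(2\pi)^{-1/2}\iint\widehat{f_z}\,\overline{\hat g}$. By \eqref{int},
\[
h(0)^2\le2E_1(f)\cdot\frac1{2\pi}\iint\frac{\zeta^2|\hat g(\zeta)|^2}{y^4+\zeta^2}\,dy\,d\zeta=\frac{E_1(f)}{\sqrt2}\,[g]_{1/4}^2 .
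\]
This proves (1).

\textbf{The upper bound with Hartmann layers.} Let $\Phi^0\in C_c^\infty(\R)$ extend $Y'|_I$. Consider the distance in $\dot H^{-1/4}(\R)$ from $(\Phi^0)'$ to the subspace $\{h':h\in C_c^\infty(\R\setminus[0,1])\}$. It equals the supremum of $\int(\Phi^0)'g$ over those $g$ in the unit ball of $\dot H^{1/4}(\R)$ which annihilate the subspace. Such a $g$ is constant on both half-lines, and it vanishes there because $g\in L^4$. By dilation and mollification it is a limit of functions in $C_c^\infty(I)$. So the squared distance is $B_1(Y')$, and $Y'|_I$ has an extension $\Phi\in C_c^\infty(\R)$ with $[\Phi]_{3/4}^2\le B_1(Y')+\gamma'$.

Define $q$ by its Fourier transform in $z$, namely $\hat q(\xi,\zeta)=\hat\Phi(\zeta)h_*(|\zeta|^{1/2}\xi)$. Then $q\in H^m((0,\infty)\times\R)$ for all $m$, $q(0,\cdot)=\Phi$ and $q_\xi(0,\cdot)=0$. Moreover,
\[
\int_0^\infty q_\xi(\xi,0)^2\,d\xi=-2\iint_{\xi>0,\,z<0}q_{\xi\xi}q_z\le\iint_{\xi>0,\,z<0}(q_{\xi\xi}^2+q_z^2),
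\]
and likewise at $z=1$. Therefore
\[
E_1(q)\le\int_0^\infty\!\!\int_\R(q_{\xi\xi}^2+q_z^2)\le(\sqrt2+\gamma')[\Phi]_{3/4}^2 .
\]
Finally, cut $q$ off for large $\xi$, replace $\xi$ by $(\xi-\gamma'')_+$ with $\gamma''$ small, and mollify in $\xi$ on a smaller scale. The result lies in $\cP_c$ and has the same trace at $\xi=0$. Since $q_\xi(0,\cdot)=0$, the change in $E_1$ can be made arbitrarily small.
\end{proof}

\section{General Lipschitz cylinders}\label{general}

We use the collar coordinates $X(s,r)=s+r\,\bmm(s)$ of Lemma \ref{geom}. Their Jacobian is $\alpha+O(r)$, where $\alpha:=\bmm\cdot\bn\ge c$. Let $\Omega_\delta$ be the part of $\Omega$ within distance $\delta$ of $\Sigma$. One-dimensional estimates along the lines $s=\text{const}$ give, for $f\in H^1(\Omega)$,
\begin{equation}\label{layer}
\|f\|_{L^2(\Omega_\delta)}^2\le C\delta\|f\|\,\|f\|_{H^1},\qquad\|f\|_{L^2(\Omega_\delta)}\le C\delta\|\nabla f\|\quad\text{if }f|_\Sigma=0 .
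\end{equation}

\subsection{A uniform estimate for the buoyancy}
Let $\eta:=\min\{1,\dist(x,\Gamma)/\delta\}$. Let $\cJ\vartheta$ be the primitive of $\vartheta$ in $z$ with zero mean over $I$. For $\vartheta\in\bH$ put
\[
k_\vartheta:=\nabla(\eta\cJ\vartheta)\times\be .
\]
Its extension by zero equals $\curl(1_\Omega\,\eta\cJ\vartheta\,\be)$, so $k_\vartheta\in L^2_{\rm sol}$.

\begin{lemma}\label{uniform}
For $u\in\bV$, $j\in L^2(\Omega)^3$ and $\vartheta\in\bH$,
\begin{equation}\label{split}
(w,\vartheta)=\ell(\vartheta)+(j-u\times\be,k_\vartheta),\qquad\ell(\vartheta):=(w,(1-\eta)\vartheta)-(j,k_\vartheta),
\end{equation}
and
\begin{equation}\label{ell}
|\ell(\vartheta)|^2\le C\big(\delta^3\|\nabla u\|^2+\delta^{-1}\|j\|^2\big)\big(\|\vartheta\|\,\|\nabla\vartheta\|+\delta\|\nabla\vartheta\|^2\big).
\end{equation}
In particular,
\begin{equation}\label{Kbound}
K_\delta(\theta)\le C\big(\|\theta\|\,\|\nabla\theta\|+\delta\|\nabla\theta\|^2\big).
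\end{equation}
\end{lemma}
\begin{proof}
Since $(u,\nabla(\eta\cJ\vartheta))=0$, we have $(w,\eta\vartheta)=-(u_h,\nabla_h(\eta\cJ\vartheta))=-(u\times\be,k_\vartheta)$. This is \eqref{split}. Next,
\[
|\ell(\vartheta)|\le\|w\|_{L^2(\Omega_\delta)}\|\vartheta\|_{L^2(\Omega_\delta)}+\|j\|\big(\|\nabla\vartheta\|+\delta^{-1}\|\vartheta\|_{L^2(\Omega_\delta)}\big),
\]
and \eqref{layer} yields \eqref{ell}. For $j=\bP(u\times\be)$ we have $(w,\vartheta)=\ell(\vartheta)$, and the first bracket in \eqref{ell} equals $\delta^3\cD(u)$. This gives \eqref{Kbound}.
\end{proof}

\begin{remark}
If one imposes $\theta=0$ on $\Sigma$ instead, the identity holds with $\eta=1$. It gives $|(w,\theta)|\le\pi^{-1}\|\bP(u\times\be)\|\,\|\nabla\theta\|$, hence $R_1\ge\pi^2M^2$. So the $M^{3/2}$ law fails for a perfectly heat-conducting wall.
\end{remark}

\subsection{Compactness and the lower bound}
Let $Q:=\Gamma\times(0,\infty)\times I$. For a function $f$ on $\Omega$ set
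\[
f^\sharp(s,\tau,z):=f(X(s,\delta\tau),z).
\]
Weak convergence on $Q$ means weak convergence in $L^2(Q\cap\{\tau<L\})$ for every $L$. We put $\xi:=\alpha(s)\tau$, so that $\p_\xi=\alpha^{-1}\p_\tau$. By a change of variables,
\begin{equation}\label{lsc}
f_\delta^\sharp\rightharpoonup F\quad\Longrightarrow\quad\int_Q|F|^2\,ds\,d\xi\,dz\le\liminf\delta^{-1}\|f_\delta\|^2 .
\end{equation}

\begin{lemma}\label{tangent}
Let $f_\delta\in H^1(\Omega)$ and $(\delta\nabla_hf_\delta)^\sharp\rightharpoonup F$. Then $F\cdot\bt$ is independent of $\tau$; in particular it vanishes if $F\in L^2(Q)$. If $F\cdot\bt=0$ and $\p_\tau f_\delta^\sharp\to\p_\tau f$ in distributions, then $F=\bn\,\p_\xi f$.
\end{lemma}
\begin{proof}
The chain rule gives $\p_\tau f_\delta^\sharp\rightharpoonup F\cdot\bmm$ and $\delta\p_sf_\delta^\sharp\rightharpoonup F\cdot\bt$. Hence $\p_\tau(F\cdot\bt)=\lim\delta\p_s\p_\tau f_\delta^\sharp=0$ in distributions. If $F\cdot\bt=0$, then $F\cdot\bmm=\alpha F\cdot\bn$.
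\end{proof}

\begin{proposition}\label{liminf}
Let $\delta\to0$ and $u=u_\delta\in\bV$ with $\delta^3\cD(u)\le C$. There are a subsequence and $\Psi\in\bX$ such that
\[
\cW(\Psi)\le\liminf\delta^3\cD(u),\qquad(\theta,w)\to\int_\Sigma\theta\,\p_s\Psi\quad\text{for all }\theta\in C^\infty(\R^3).
\]
\end{proposition}

\begin{proof}
Write $j:=\bP(u\times\be)=u\times\be-\nabla\phi$ and $U:=-u_h^\perp$. Then $j_h=U-\nabla_h\phi$, $j_3=-\p_z\phi$, and
\begin{equation}\label{scaled}
\delta^3\cD(u)=\delta^{-1}\int_\Omega\big(|\delta^2\nabla_hu|^2+|\delta^2\p_zu|^2+|j_h|^2+|\p_z\phi|^2\big).
\end{equation}
We pass to subsequences without further mention.

\textbf{The electric potential.} The field $(\delta u)^\sharp$ vanishes at $\tau=0$, and its $\tau$-derivative is bounded in $L^2$. So we may assume that
\[
(\delta U)^\sharp\rightharpoonup v,\qquad(\delta w)^\sharp\rightharpoonup\omega,\qquad j_h^\sharp\rightharpoonup J\in L^2(Q),
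\]
where $v$ and $\omega$ vanish at $\tau=0$. The weak limits of $(\delta^2\nabla_hU)^\sharp$ and $(\delta^2\nabla_hw)^\sharp$ lie in $L^2(Q)$ by \eqref{lsc}. By Lemma \ref{tangent} they equal $v_\xi\otimes\bn$ and $\omega_\xi\bn$.

Set $\psi_\delta:=\phi^\sharp-\int_I\phi^\sharp(s,0,z)\,dz$. We have $\p_\tau\psi_\delta=\bmm\cdot(\delta U-\delta j_h)^\sharp$ and $\p_z\psi_\delta=-j_3^\sharp$. By Poincar\'e's inequality, $\psi_\delta$ is bounded in $L^2(\Gamma;H^1((0,L)\times I))$ for each $L$. Let $\psi$ be its weak limit. Since $(\delta\nabla_h\phi)^\sharp\rightharpoonup v$, the component $v\cdot\bt$ is independent of $\tau$. It vanishes at $\tau=0$, so $v=\bn\,\psi_\xi$. Thus $\psi(s,\cdot,\cdot)\in\cP$ for almost every $s$, as a function of $(\xi,z)$.

The traces $\psi_\delta|_{\tau=0}$ converge weakly in $L^2(\Sigma)$ to $\Phi:=\psi|_{\tau=0}$, which has zero mean in $z$. Hence $\Psi:=-\int_0^z\Phi\,dz'$ vanishes for $z\in\{0,1\}$.

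\textbf{The vertical flux.} Let $f$ be Lipschitz on $\overline\Omega$. We have $(u,\nabla f)=0$, $u_h\cdot\nabla_hf=\det(U,\nabla_hf)$ and $\int_D\det(\nabla_h\phi,\nabla_hf)\,dx=\int_\Gamma\phi\,\p_sf\,ds$. If $\int_If\,dz=0$ on $\Gamma$, it follows that
\begin{equation}\label{cont}
\int_\Omega w\,\p_zf+\int_\Omega\det(j_h,\nabla_hf)+\int_\Sigma\psi_\delta\,\p_sf=0 .
\end{equation}
Choose $f$ such that $f^\sharp=g$ is a fixed smooth function on $\overline Q$, vanishing for large $\tau$, with $\int_Ig(s,0,z)\,dz=0$. The middle term of \eqref{cont} then equals
\[
\int_Q\big((j_h^\sharp\cdot\p_sX)\,g_\tau-\delta\,(j_h^\sharp\cdot\bmm)\,g_s\big)\,ds\,d\tau\,dz .
\]
Since $\p_sX=\bt+O(\delta\tau)$, we obtain in the limit
\begin{equation}\label{contlimit}
\int_Q\big(\alpha\omega\,g_z+(J\cdot\bt)\,g_\tau\big)\,ds\,d\tau\,dz+\int_\Sigma\Phi\,g_s=0 .
\end{equation}
Let $\chi:=\int_0^zJ\cdot\bt\,dz'$. Taking $g$ independent of $z$ and zero near $\tau=0$ shows that $\chi|_{z=1}$ is independent of $\tau$. It is square integrable, so it vanishes. We may therefore integrate by parts in $z$ in \eqref{contlimit}:
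\[
\int_Q(\alpha\omega\,\tilde g-\chi\,\tilde g_\tau)\,ds\,d\tau\,dz+\int_\Sigma\Psi\,\tilde g_s=0,\qquad\tilde g:=g_z .
\]
Here $\tilde g$ is any smooth function vanishing for large $\tau$. Hence $\chi_\xi=-\omega$ and $\chi|_{\tau=0}=\p_s\Psi$. In particular $\Psi\in H_0^1(\Sigma)$, and $\chi(s,\cdot,\cdot)\in\cP$ for almost every $s$.

Now take $f=\cJ\theta$ in \eqref{cont}. Since $\|j\|\le C\delta^{1/2}$,
\[
(\theta,w)\to-\int_\Sigma\Phi\,\p_s\cJ\theta=-\int_\Sigma\Psi\,\p_s\theta=\int_\Sigma\theta\,\p_s\Psi .
\]

\textbf{The Hartmann layers.} Let $\iota=1$, and put
\[
\phi_0:=\int_IMe^{-Mz}\phi\,dz,\qquad\phi_1:=\int_IMe^{-M(1-z)}\phi\,dz .
\]
As $U=0$ on both plates, integration by parts gives
\[
\nabla_h\phi_0=\int_I(\p_zU-Mj_h)e^{-Mz}\,dz,\qquad\nabla_h\phi_1=-\int_I(\p_zU+Mj_h)e^{-M(1-z)}\,dz .
\]
Apply the Cauchy--Schwarz inequality to both and add. The cross terms cancel, and for almost every $x$ and every unit vector $\nu\in\R^2$,
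\begin{equation}\label{hartmann}
|\nu\cdot\delta\nabla_h\phi_0|^2+|\nu\cdot\delta\nabla_h\phi_1|^2\le\int_I\big(|\delta^2\p_zU|^2+|\nu\cdot j_h|^2\big)\,dz .
\end{equation}
So the fields $(\delta\nabla_h\phi_i)^\sharp$ have weak limits in $L^2(Q)$. Since $\p_z\psi_\delta$ is bounded in $L^2$,
\[
\p_\tau\phi_0^\sharp=\p_\tau\int_IMe^{-Mz}\psi_\delta\,dz\to\p_\tau(\psi|_{z=0})
\]
in distributions, and likewise at $z=1$. By Lemma \ref{tangent}, $(\delta\nabla_h\phi_i)^\sharp\rightharpoonup\bn\,\p_\xi(\psi|_{z=i})$.

\textbf{Conclusion.} Restrict the integral in \eqref{scaled} to $\{\tau<L\}$, and split $|j_h|^2=|\bt\cdot j_h|^2+|\bn\cdot j_h|^2$. If $\iota=1$, use \eqref{hartmann} with $\nu=\bn(s)$. Weak lower semicontinuity and then $L\to\infty$ give
\[
\liminf\delta^3\cD(u)\ge\int_\Gamma\big(E_0(\chi)+E_\iota(\psi)\big)\,ds,
\]
because $|v_\xi|=|\psi_{\xi\xi}|$, $|\omega_\xi|=|\chi_{\xi\xi}|$ and $J\cdot\bt=\chi_z$. By Theorem \ref{strip}(1), the right-hand side is at least $\cW(\Psi)$.
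\end{proof}

\subsection{Construction of boundary layer flows}

\begin{proposition}\label{limsup}
If $\theta\in\bH$ is the restriction of a smooth function, then
\[
\liminf_{\delta\to0}K_\delta(\theta)\ge K(\theta).
\]
\end{proposition}

\begin{proof}
By density, it suffices to show $\liminf K_\delta(\theta)\ge2\int_\Sigma\theta\,\p_s\Psi-\cW(\Psi)$ for finite sums $\Psi=\sum_kc_k(s)Y_k(z)$, where each $Y_k$ is a finite sine sum. Fix $\gamma>0$ and take $p_k,q_k$ from Theorem \ref{strip}(2). They are independent of $\xi$ on some interval $[0,\xi_0]$, and we continue them in the same way to $\xi<0$. Put $r_k:=-\int_\xi^\infty\p_zp_k\,d\xi'$. For now, let $a_k\in C_c^\infty(\R^2)$ be arbitrary.

\textbf{The flow.} Let $d_\delta$ be the signed distance to $\Gamma$, positive in $D$, mollified with radius $\xi_0\delta/2$. Put $N:=\nabla d_\delta$. All profiles are evaluated at $\xi=d_\delta(x)/\delta$; note that $|\xi|\le\xi_0/2$ on $\Gamma$. Let
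\[
\kappa:=1\quad(\iota=0),\qquad\kappa:=(1-e^{-Mz})(1-e^{-M(1-z)})\quad(\iota=1).
\]
Define a smooth solenoidal field by $u_h:=\nabla^\perp f+\p_zg$ and $w:=-\Div_hg$, where
\[
f:=-\sum_ka_k(\kappa q_k+\kappa'Y_k),\qquad g:=\kappa\sum_kp_k\nabla^\perp a_k .
\]
We abbreviate $\psi:=\sum a_kq_k$ and $\chi:=\sum(N\cdot\nabla^\perp a_k)p_k$. Subscripts $\xi,z$ on these sums act only on the profiles. Then
\begin{gather*}
u_h=-\delta^{-1}\kappa\,\psi_\xi N^\perp+\sum_kl_k\nabla^\perp a_k,\qquad w=-\delta^{-1}\kappa\,\chi_\xi,\\
l_k:=\kappa(\p_zp_k-q_k)+\kappa'(p_k-Y_k).
\end{gather*}
For $\xi\le\xi_0$ we have $p_k=Y_k$ and $q_k=Y_k'$, so $u=0$ near $\Sigma$. On the plates $p_k=Y_k=0$, and also $\kappa=0$ if $\iota=1$. Hence $u\in\bV$. As a competitor in \eqref{diss} we use
\[
\phi:=-\psi+\delta\sum_k(N\cdot\nabla a_k)\,r_k .
\]

\textbf{The dissipation.} Write $F_1\simeq F_2$ if $\delta^{-1}\|F_1-F_2\|^2\to0$. Let $h:=e^{-Mz/2}+e^{-M(1-z)/2}$. Then $\delta\simeq0$ and $h\simeq0$. The functions $Y_k$, $p_k$ and $\p_\xi p_k$ vanish on the plates. Therefore $l_k$, $\p_\xi l_k$ and $\p_z(\kappa\p_\xi p_k)$ are bounded, and
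\[
1-\kappa=O(h),\qquad l_k+q_k=\p_zp_k+O(h),\qquad\delta^2\p_zl_k=O(\delta^2+h).
\]
The profiles $p_k,q_k,r_k$ vanish outside $\Omega_{C\delta}$. By Lemma \ref{geom}, $N$ and $\delta\nabla N$ are bounded, and almost everywhere on $Q$
\begin{equation}\label{blowup}
(d_\delta/\delta)^\sharp\to\alpha\tau,\qquad N^\sharp\to\bn,\qquad(\delta\nabla N)^\sharp\to0 .
\end{equation}
If $F_\delta$ is bounded and supported in $\Omega_{C\delta}$, and $F_\delta^\sharp\to F$ almost everywhere, then dominated convergence gives $\delta^{-1}\int_\Omega F_\delta\to\int_QF\,ds\,d\xi\,dz$. In particular $F_\delta\simeq0$ if $F=0$. Differentiating the formulas for $u$ and $\phi$, we find
\begin{gather*}
\delta^2\nabla_hu_h\simeq-\psi_{\xi\xi}\,N^\perp\otimes N,\qquad\delta^2\nabla_hw\simeq-\chi_{\xi\xi}N,\\
\delta^2\p_zu_h\simeq-\delta\kappa'\psi_\xi N^\perp,\qquad\delta^2\p_zw\simeq0,\qquad\p_z\phi\simeq-\psi_z,
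\end{gather*}
and
\begin{align*}
u_h-\nabla^\perp\phi&\simeq\delta^{-1}(1-\kappa)\psi_\xi N^\perp+\sum_k\p_zp_k\big(\nabla a_k-(N\cdot\nabla a_k)N\big)^\perp\\
&\simeq\delta^{-1}(1-\kappa)\psi_\xi N^\perp+\chi_zN .
\end{align*}
The last step uses \eqref{blowup} and $\bn\cdot\nabla^\perp a_k=\p_sa_k$. The two remaining terms are orthogonal. Each of the measures $\delta^2|\kappa'|^2dz$ and $\delta^{-2}(1-\kappa)^2dz$ converges weakly to point masses of weight $\iota/2$ at $z=0$ and $z=1$. Hence
\[
\limsup\delta^3\cD(u)\le\int_\Gamma\Big(E_0\Big(\sum_k\p_sa_k\,p_k\Big)+E_\iota\Big(\sum_ka_kq_k\Big)\Big)ds .
\]
In the same way, since $-\int_0^\infty\p_\xi p_k\,d\xi=Y_k$,
\[
(\theta,w)\to\int_\Sigma\theta\sum_k\p_sa_k\,Y_k .
\]

\textbf{Conclusion.} Both right-hand sides depend continuously on $a_k|_\Gamma\in H^1(\Gamma)$. By Lemma \ref{geom}(3) we may let $a_k|_\Gamma\to c_k$. Orthogonality then gives
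\[
\liminf K_\delta(\theta)\ge2\int_\Sigma\theta\,\p_s\Psi-\sum_k\big(\nu_k^2E_0(p_k)+E_\iota(q_k)\big)\ge2\int_\Sigma\theta\,\p_s\Psi-\cW(\Psi)-C\gamma,
\]
where $C$ depends only on $\Psi$. Let $\gamma\to0$.
\end{proof}

\subsection{Convergence of the operators}

\begin{proof}[\textbf{Proof of Theorem \ref{norm}}]
Let $\theta\in\bH$ be smooth, and let $u_\delta$ be the maximizer in $K_\delta(\theta)$. Then $\delta^3\cD(u_\delta)=K_\delta(\theta)\le C$ by \eqref{Kbound}. Proposition \ref{liminf}, applied along a sequence realizing the upper limit, gives $\limsup K_\delta(\theta)\le K(\theta)$. With Proposition \ref{limsup} we obtain $K_\delta(\theta)\to K(\theta)$. By density and \eqref{Kbound}, this holds for all $\theta\in\bH$.

Now let $\|\nabla\theta_\delta\|\le1$ and $\theta_\delta\rightharpoonup\theta$ in $\bH$. By \eqref{Kbound} and Rellich's theorem, $K_\delta(\theta_\delta-\theta)\to0$. Also $K(\theta_\delta-\theta)\to0$, since $T$ is compact. As $K_\delta^{1/2}$ and $K^{1/2}$ are seminorms, $K_\delta(\theta_\delta)-K(\theta_\delta)\to0$. Weak compactness of the unit ball shows that $K_\delta\to K$ uniformly on it. For self-adjoint operators this is norm convergence.
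\end{proof}

\section{Exchange of stabilities}\label{exchange}

We return to the full system \eqref{ea}--\eqref{ec}. In this section constants may depend on $\Pra$ and $\eps$, and inner products are linear in the first argument.

\begin{proposition}\label{real}
For each $C_0>0$ there is $M_0$ with the following property. If $M\ge M_0$, $0<R\le C_0M^{3/2}$, and $\sigma\ne0$ is an eigenvalue with $\re\sigma\ge0$, then $\sigma$ is real and $R>R_1(M)$.
\end{proposition}

\begin{proof}
Take any sequence of such eigenvalues with $M\to\infty$. It suffices to prove the conclusion along a subsequence.

\textbf{Energy bounds.} Testing \eqref{ea}--\eqref{ec} with $(u,b,\theta)$ gives
\begin{equation}\label{energy}
\sigma\Pra^{-1}\|u\|^2+\eps\bar\sigma M^2\|b\|^2+\|\nabla u\|^2+M^2\|j\|^2=R\big(\bar\sigma\|\theta\|^2+\|\nabla\theta\|^2\big).
\end{equation}
In particular $\theta\ne0$. We normalize by $\re\sigma\|\theta\|^2+\|\nabla\theta\|^2=1$. The real part of \eqref{energy} is then
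\begin{equation}\label{realpart}
\re\sigma\big(\Pra^{-1}\|u\|^2+\eps M^2\|b\|^2\big)+\|\nabla u\|^2+M^2\|j\|^2=R\le C_0\delta^{-3}.
\end{equation}
Thus $\|b\|_{H^1}\le C\|j\|\le C\delta^{1/2}$ and $\eps\re\sigma\|b\|^2\le C\delta$.

Let $\mathcal L$ be the positive operator $-\Delta$ with form domain $\bH$. Then $\theta=(\sigma+\mathcal L)^{-1}w$ and $w\in\bH$. The spectral theorem gives $|\sigma|\|\theta\|\le\|w\|$ and $|\sigma|\|\nabla\theta\|\le\|\nabla w\|$. Hence
\[
|\sigma|^2\le\re\sigma\|w\|^2+\|\nabla w\|^2\le C\delta^{-3},\qquad|\sigma|\,\|u\|\le C\delta^{-3}.
\]

\textbf{The magnetic energy is small.} By Lemma \ref{biot} we may assume that $\delta^{-1/2}j\rightharpoonup j_*$ and $\delta^{-1/2}b\to b_*$ in $L^2$, where $b_*\in\bB$ and $\curl b_*=j_*$. Multiply \eqref{ea} by $\delta^{7/2}$ and keep $v$ fixed. All terms except the Lorentz force are $O(\delta^{1/2})$, so
\[
(j_*,v\times\be)=0\qquad\text{for all }v\in\bV .
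\]
This applies in particular to $v=u$, for every member of the sequence. Equation \eqref{eb} with $\beta=b_*$ becomes
\[
\eps\sigma(\delta^{-1/2}b,b_*)+(\delta^{-1/2}j,j_*)=0 .
\]
If $j_*\ne0$, then $\eps\sigma\to-\|j_*\|^2/\|b_*\|^2<0$, which is impossible. Therefore
\begin{equation}\label{small}
\|b\|=o(\delta^{1/2}).
\end{equation}

\textbf{The thermal energy is not small.} For $\vartheta\in\bH$ let $\beta\in\bB$ satisfy $\curl\beta=k_\vartheta$. The field $\beta-1_\Omega\,\eta\cJ\vartheta\,\be$ is curl-free and lies in $L^2(\R^3)^3$, so it is orthogonal to $b$. By \eqref{eb} and integration by parts in $z$,
\begin{gather*}
(j-u\times\be,k_\vartheta)=-\eps\sigma(b_3,1_\Omega\,\eta\cJ\vartheta)=\sigma(\theta^b,\vartheta),\\
\theta^b:=\eps\eta\int_0^z\Big(b_3-\int_Ib_3\,dz''\Big)dz'\in\bH .
\end{gather*}
From \eqref{layer} and \eqref{small} we obtain
\[
\|\nabla\theta^b\|\le C\|b\|_{H^1}+C\delta^{-1/2}\big(\|b\|\,\|b\|_{H^1}\big)^{1/2}\to0,\qquad\re\sigma\|\theta^b\|^2\le C\delta .
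\]
Insert \eqref{split} into \eqref{ec} and choose $\vartheta=\theta-\theta^b$. This gives
\begin{equation}\label{corrected}
\sigma\|\vartheta\|^2+(\nabla\theta,\nabla\vartheta)=\ell(\vartheta).
\end{equation}
The real part of the left-hand side is $1+o(1)$. By \eqref{ell} and \eqref{realpart},
\[
1+o(1)\le|\ell(\vartheta)|^2\le C\delta^3R\,(\|\vartheta\|+\delta).
\]
Both $\delta^3R$ and $\|\vartheta\|$ are bounded above, so both are bounded below. Then \eqref{corrected} bounds $\sigma$. For large $M$ we have shown that
\begin{equation}\label{lower}
R\ge c\delta^{-3},\qquad\|\theta\|^2\ge c,\qquad|\sigma|\le C,\qquad M^2\|b\|^2=o(R).
\end{equation}

\textbf{Conclusion.} The imaginary part of \eqref{energy} reads
\[
\im\sigma\,\big(\Pra^{-1}\|u\|^2+R\|\theta\|^2-\eps M^2\|b\|^2\big)=0 .
\]
The bracket is positive by \eqref{lower}. So $\sigma$ is real, and therefore positive.

Write $\bP(u\times\be)=j+j'$. By \eqref{eb}, $(j',\curl\beta)=\eps\sigma(b,\beta)$ for all $\beta\in\bB$. Hence $(j',j)=\eps\sigma\|b\|^2$ and, by Lemma \ref{biot}, $\|j'\|\le C\eps\sigma\|b\|$. With \eqref{realpart} and \eqref{lower} this gives
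\[
\cD(u)\le R+C\sigma M^2\|b\|^2=R\big(1+o(1)\sigma\big).
\]
Finally, $(w,\theta)=1$ and $\|\nabla\theta\|^2=1-\sigma\|\theta\|^2\le1-c\sigma$. By \eqref{R1},
\[
R_1\le R\big(1+o(1)\sigma\big)(1-c\sigma)<R
\]
for large $M$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Statement (1) follows from Theorem \ref{norm}, Section \ref{stationary} and the min--max principle.

For (2), apply Proposition \ref{real} with $C_0=\Lambda_1+1$. For large $M$ and $R\le R_1$, there is no nonzero eigenvalue with $\re\sigma\ge0$. In this range zero is an eigenvalue only for $R=R_1$.

For $R>R_1$ we use a family of variational problems indexed by the growth rate, as in Guo--Tice \cite{GT}. Given $\sigma\ge0$ and $u$, let $b_\sigma(u)$ and $\theta_\sigma(u)$ solve \eqref{eb} and \eqref{ec}. Consider the form
\[
\sigma\Pra^{-1}(u,v)+(\nabla u,\nabla v)+M^2(\curl b_\sigma(u),v\times\be)-R(\theta_\sigma(u),v_3)
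\]
on $\bV$. Its last two pairings are symmetric, nonnegative, bounded on $L^2$ and norm continuous in $\sigma$. So its lowest eigenvalue relative to $L^2$ is attained and is continuous in $\sigma$. By \eqref{R1} this eigenvalue is negative at $\sigma=0$, and it is always at least $\sigma/\Pra-R/\pi^2$. Hence it vanishes at some $\sigma>0$, and a minimizer there solves \eqref{ea}--\eqref{ec}. This proves (2), and with it the limit of $M^{-3/2}R_c$.

For (3), we have $\theta=\delta^3R_1T_\delta\theta$. By Theorem \ref{norm} and the compactness of $T$, a subsequence converges in $\bH$ to a unit vector $\theta_*=\Lambda_1T\theta_*$. Let $\Psi_*$ be the maximizer in $K(\Lambda_1\theta_*)$. Uniformly for $\|\nabla\vartheta\|\le1$,
\[
(w,\vartheta)=(\nabla\theta,\nabla\vartheta)\to(\nabla\theta_*,\nabla\vartheta)=\int_\Sigma\vartheta\,\p_s\Psi_* .
\]
The last identity also shows that $\theta_*$ is harmonic and that $\p_s\Psi_*\ne0$.
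\end{proof}

\section{The critical constant}\label{constant}

\begin{proof}[\textbf{Proof of Theorem \ref{explicit}}]
The minimum in \eqref{lambda} is attained, because the trace map $H^1(D)\to L^2(\Gamma)$ is compact. So $\lambda_\mu$ is strictly increasing in $\mu$.

\textbf{Stress-free plates.} Expand $\Psi=\sum a_n(s)\sqrt2\sin n\pi z$ and $\theta=\sum h_n(x)\sqrt2\sin n\pi z$. Then
\[
\int_\Sigma\theta\,\p_s\Psi=\sum_n\int_\Gamma h_n\p_sa_n,\qquad\|\nabla\theta\|^2\ge\sum_n\int_D(|\nabla h_n|^2+\pi^2h_n^2).
\]
By the Cauchy--Schwarz inequality, $\Lambda^{(\iota)}\ge\lambda_\mu$ provided that
\begin{equation}\label{modes}
\cW(\Psi)\ge\sqrt2\,\pi^{3/2}\sum_n\int_\Gamma(|\p_sa_n|^2+\mu\pi^2a_n^2)\,ds\qquad\text{for all }\Psi\in\bX .
\end{equation}
For $\iota=0$ this holds with $\mu=1$. Restricting \eqref{Lambda} to the mode $n=1$ gives the reverse inequality, so $\Lambda^{(0)}=\lambda_1$.

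\textbf{Rigid plates.} By density we may use $g=\sqrt2\sin\pi z$, extended by zero, in the definition of $B_1$. Its autocorrelation $S(r):=\int g(z)g(z+r)\,dz$ satisfies $S(0)=1$, $S'(r)=-\pi(1-r)\sin\pi r$ on $[0,1]$, and $S=0$ on $[1,\infty)$. Since $|\zeta|^{1/2}=(2\pi)^{-1/2}\int_0^\infty(1-\cos\zeta r)\,r^{-3/2}dr$,
\begin{align*}
[g]_{1/4}^2&=\frac1{\sqrt{2\pi}}\int_0^\infty\frac{1-S(r)}{r^{3/2}}\,dr=\sqrt{2\pi}\int_0^1\frac{(1-r)\sin\pi r}{\sqrt r}\,dr\\
&=\sqrt{2\pi}\sum_{k\ge0}\frac{(-1)^k\pi^{2k+1}}{(2k+1)!\,(2k+\frac32)(2k+\frac52)} .
\end{align*}
The series alternates with decreasing terms, and its first five terms add up to less than $0.5725$. Thus $[g]_{1/4}^2<0.81\sqrt\pi$, and $B_1(\Phi)\ge\pi^{3/2}\Phi_1^2/0.81$. Together with Lemma \ref{equiv},
\[
B_1(\Phi)\ge\frac78\cdot\frac{\pi^{3/2}\Phi_1^2}{0.81}+\frac18B_0(\Phi).
\]
For $\Phi=\p_z\Psi$ we have $\Phi_n=n\pi a_n$. Since $\frac7{8\cdot0.81}+\frac18>\frac65$, and $n^{7/2}/8>\frac65$ for $n\ge2$, inequality \eqref{modes} holds with $\mu=6/5$.

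\textbf{Discs.} On the angular mode $m$, the Dirichlet-to-Neumann map of $-\Delta+\pi^2$ in $D_\rho$ has the eigenvalue $\pi I_m'(\pi\rho)/I_m(\pi\rho)$, and $-\p_s^2$ has the eigenvalue $m^2/\rho^2$. Fourier series in the angle give \eqref{disc}.

Put $t:=\pi\rho$ and $y:=m/t$. The recurrence $tI_m'=mI_m+tI_{m+1}$ gives $I_m'(t)/I_m(t)\ge y$. Hence $\lambda_\mu\ge2\sqrt{2\mu}\,\pi^{5/2}$, which exceeds $54$ for $\mu=6/5$. Next we use the bounds of Amos \cite{Amos},
\[
\frac{t}{m+1+\sqrt{t^2+(m+1)^2}}\le\frac{I_{m+1}(t)}{I_m(t)}\le\frac{t}{m+\sqrt{t^2+m^2}} .
\]
They imply $\sqrt{1+y^2}-t^{-1}\le I_m'(t)/I_m(t)\le\sqrt{1+y^2}$. Therefore
\[
\lim_{\rho\to\infty}\lambda_\mu(D_\rho)=\sqrt2\,\pi^{5/2}\min_{y>0}\,(1+\mu y^{-2})\sqrt{1+y^2}.
\]
The minimum is attained at $2y^2=\mu+\sqrt{\mu^2+8\mu}$. The limit equals $3\pi^2\sqrt{3\pi/2}$ for $\mu=1$, and $68.38\ldots$ for $\mu=6/5$.

\textbf{Rectangles.} Rescale lengths by $\pi$, place a corner at the origin, and measure $s$ from it. In the quadrant take $a=s\,e^{-4|s|/3}$ and $h=e^{-5(x_1+x_2)/3}$. Then
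\[
\int(|\p_sa|^2+a^2)=\frac{75}{128},\qquad\int(|\nabla h|^2+h^2)=\frac{59}{100},\qquad\int h\,\p_sa=\frac{10}{27}.
\]
After a cut-off far from the corner, these functions are admissible in every large rectangle. Consequently
\[
\limsup\lambda_1(D)\le\sqrt2\,\pi^{5/2}\cdot\frac{75}{128}\cdot\frac{59}{100}\cdot\frac{729}{100}<62.4 .\qedhere
\]
\end{proof}

\appendix
\section{Coordinates near a Lipschitz boundary}\label{collar}

The following facts are standard; see \cite{HMT} for transversal fields and collars. We identify the arclength parameter $s$ with the corresponding point of $\Gamma$.

\begin{lemma}\label{geom}
\begin{enumerate}
\item There are $\bmm\in C^\infty(\R^2)^2$ and $r_0>0$ such that $\alpha=\bmm\cdot\bn\ge c$ almost everywhere on $\Gamma$, and $X(s,r)=s+r\,\bmm(s)$ maps $\Gamma\times(-r_0,r_0)$ bi-Lipschitz onto a neighborhood of $\Gamma$. The points with $r>0$ are exactly those that lie in $D$.
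\item Let $d$ be the signed distance to $\Gamma$, positive in $D$. Let $d_\delta$ be its convolution with $\delta^{-2}\varrho(\cdot/\delta)$, where $\varrho$ is a fixed even mollifier. Then $|\nabla d_\delta|\le1$ and $|\nabla^2d_\delta|\le C/\delta$, and \eqref{blowup} holds for almost every $s$ and every $\tau$.
\item The restrictions of functions in $C_c^\infty(\R^2)$ are dense in $H^1(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Locally $D$ lies above a Lipschitz graph. We obtain $\bmm$ by patching the vertical directions of these graphs with a partition of unity. Near $s_0\in\Gamma$ we have $\det(\bt,\bmm(s_0))\ge c/2$, so $(s,r)\mapsto s+r\,\bmm(s_0)$ is bi-Lipschitz near $(s_0,0)$. The map $X$ differs from it by a map with small Lipschitz constant, so $X$ is locally bi-Lipschitz and open. It is injective on the compact set $\{r=0\}$, hence on a neighborhood of that set. Each component of $\{r\ne0\}$ is mapped into $D$ or into its exterior. A point of differentiability of $\Gamma$ shows which.

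(2) The bounds hold because $d$ is $1$-Lipschitz. By Rademacher's theorem, the local graph is differentiable at almost every $s$. At such a point, $\delta^{-1}d(s+\delta y)\to\bn(s)\cdot y$ locally uniformly in $y\in\R^2$. After convolution with $\varrho$, the convergence holds for all derivatives. Take $y=\tau\,\bmm(s)$.

(3) Localize by a smooth partition of unity. On each graph, a function in $H^1(\Gamma)$ is an $H^1$ function of the graph variable. Mollify it in that variable and multiply by a cut-off.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Amos} D.~E. Amos, Computation of modified Bessel functions and their ratios, \emph{Math. Comp.} 28 (1974), 239--251.
\bibitem{BBKS} S. Bhattacharya, T. Boeck, D. Krasnov and J. Schumacher, Wall-attached convection under strong inclined magnetic fields, arXiv:2309.00745.
\bibitem{Bus} F.~H. Busse, Asymptotic theory of wall-attached convection in a horizontal fluid layer with a vertical magnetic field, \emph{Phys. Fluids} 20 (2008), 024102.
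\bibitem{Cha} S. Chandrasekhar, \emph{Hydrodynamic and Hydromagnetic Stability}, Clarendon Press, Oxford, 1961.
\bibitem{Dal} G. Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, Boston, 1993.
\bibitem{Gal} G.~P. Galdi, Nonlinear stability of the magnetic B\'enard problem via a generalized energy method, \emph{Arch. Rational Mech. Anal.} 87 (1985), 167--186.
\bibitem{GT} Y. Guo and I. Tice, Linear Rayleigh--Taylor instability for viscous, compressible fluids, \emph{SIAM J. Math. Anal.} 42 (2010), 1688--1720.
\bibitem{HMT} S. Hofmann, M. Mitrea and M. Taylor, Geometric and transformational properties of Lipschitz domains, Semmes--Kenig--Toro domains, and other classes of finite perimeter domains, \emph{J. Geom. Anal.} 17 (2007), 593--647.
\bibitem{HWW} B.~C. Houchens, L.~M. Witkowski and J.~S. Walker, Rayleigh--B\'enard instability in a vertical cylinder with a vertical magnetic field, \emph{J. Fluid Mech.} 469 (2002), 189--207.
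\bibitem{JJ} F. Jiang and S. Jiang, On the inhibition of thermal convection by a magnetic field under zero resistivity, arXiv:1903.09984.
\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, Berlin, 1972.
\bibitem{LKS} W. Liu, D. Krasnov and J. Schumacher, Wall modes in magnetoconvection at high Hartmann numbers, \emph{J. Fluid Mech.} 849 (2018), R2.
\bibitem{MTSL} M. McCormack, A. Teimurazov, O. Shishkina and M. Linkmann, Wall mode dynamics and transition to chaos in magnetoconvection with a vertical magnetic field, \emph{J. Fluid Mech.} 975 (2023), R2.
\bibitem{MTSL2} M. McCormack, A. Teimurazov, O. Shishkina and M. Linkmann, Subcritical transition and multistability in liquid metal magnetoconvection with sidewalls, arXiv:2510.07201.
\bibitem{On} \emph{Onset and length scales of wall modes in confined magnetoconvection with a vertical magnetic field} (2026), as cited in L. Mart\'inez-Ort\'iz et al., arXiv:2607.06350.
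\bibitem{PSM} A. Poth\'erat, J. Sommeria and R. Moreau, Effective boundary conditions for magnetohydrodynamic flows with thin Hartmann layers, \emph{Phys. Fluids} 14 (2002), 403--410.
\bibitem{SW} T. Sengul and S. Wang, Pattern formation and dynamic transition for magnetohydrodynamic convection, arXiv:1105.0964.
\bibitem{She} J.~A. Shercliff, Steady motion of conducting fluids in pipes under transverse magnetic fields, \emph{Proc. Cambridge Philos. Soc.} 49 (1953), 136--144.
\bibitem{XHA} Y. Xu, S. Horn and J.~M. Aurnou, Transition from wall modes to multimodality in liquid gallium magnetoconvection, \emph{Phys. Rev. Fluids} 8 (2023), 103503; arXiv:2303.08966.
\bibitem{Zur} T. Z\"urner, F. Schindler, T. Vogt, S. Eckert and J. Schumacher, Flow regimes of Rayleigh--B\'enard convection in a vertical magnetic field, \emph{J. Fluid Mech.} 894 (2020), A21.
\end{thebibliography}

\end{document}
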